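\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ve}{v_\ep}
\newcommand{\he}{h_\ep}
\newcommand{\Ge}{G_\ep}
\newcommand{\wu}{\widetilde u_\ep}
\newcommand{\wrho}{\widetilde\rho_\ep}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\Cs}{C^\infty_{0,\sigma}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A small heavy body is negligible: a short proof]{A short proof that a small heavy body in a planar fluid is negligible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a rigid body of vanishing diameter and large density carried by a viscous incompressible fluid in $\R^2$. He and Iftimie showed that, for initial data of bounded energy, the velocity converges to the solution of the Navier--Stokes equations in the whole plane. We give a short proof of this theorem and of its general version for flows outside a small moving disk. The test function is truncated with an ordinary bump function, at a radius selected by the pigeonhole principle. The resulting estimate gives both the compactness and the limit equation.
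\end{abstract}

\maketitle

\section{Introduction}

We study a smooth rigid body $\Omega_\ep$ of size $\ep$ that moves freely in a viscous incompressible fluid occupying the rest of $\R^2$. He and Iftimie \cite{HI} proved that such a body, if heavy enough, leaves no trace on the flow when $\ep\to0$. The purpose of this note is to give a short proof of their theorem.

We first recall the model. The fluid has density $1$, viscosity $\nu>0$, velocity $u_\ep$ and pressure $p_\ep$. The body has constant density $\rho_\ep$, mass $m_\ep$ and moment of inertia $J_\ep$. Its position $\Omega_\ep(t)$ is determined by its center of mass $\he(t)$ and its angle of rotation $\theta_\ep(t)$, both zero at $t=0$. With $x^\perp=(-x_2,x_1)$, the equations are
\begin{gather*}
\partial_tu_\ep+u_\ep\cdot\nabla u_\ep-\nu\Delta u_\ep+\nabla p_\ep=0,\quad\dive u_\ep=0\quad\text{outside }\Omega_\ep(t),\\
u_\ep=\he'+\theta_\ep'(x-\he)^\perp\quad\text{on }\partial\Omega_\ep(t),\qquad u_\ep\to0\quad\text{at infinity},\\
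m_\ep\he''=-\int_{\partial\Omega_\ep(t)}\sigma_\ep n_\ep,\qquad
J_\ep\theta_\ep''=-\int_{\partial\Omega_\ep(t)}\sigma_\ep n_\ep\cdot(x-\he)^\perp.
\end{gather*}
Here $\sigma_\ep=2\nu D(u_\ep)-p_\ep I$, where $D$ is the symmetric gradient, and the unit normal $n_\ep$ points into the body.

Let $\wu$ equal $u_\ep$ in the fluid and $\he'+\theta_\ep'(x-\he)^\perp$ in the body. Let $\wrho$ equal $1$ in the fluid and $\rho_\ep$ in the body. The initial field $\wu(0)$ is assumed to be square integrable and divergence free on $\R^2$. Twice the kinetic energy is
\[
E_\ep(t)=\int_{\R^2}\wrho|\wu|^2=\|u_\ep\|^2_{L^2(\R^2\setminus\Omega_\ep(t))}+m_\ep|\he'|^2+J_\ep|\theta_\ep'|^2 .
\]
We write $\R_+=[0,\infty)$ and
\[
X=L^\infty(\R_+;L^2(\R^2))\cap L^2\loc(\R_+;H^1(\R^2)).
\]
A \emph{weak solution} is a triple $(u_\ep,\he,\theta_\ep)$, with $\he,\theta_\ep$ Lipschitz and $\wu\in X$ divergence free, that has the following two properties. First,
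\begin{equation}\label{fsi}
\int_0^\infty\!\!\int_{\R^2}\Bigl(2\nu D(\wu):D(\Phi)-\wrho\wu\cdot(\partial_t\Phi+\wu\cdot\nabla\Phi)\Bigr)=\int_{\R^2}\wrho(0)\wu(0)\cdot\Phi(0)
\end{equation}
for all divergence free $\Phi\in H^1(\R_+\times\R^2)$ that vanish for large $t$ and satisfy $D(\Phi)=0$ in the body. Second, for almost every $t$,
\begin{equation}\label{energy}
E_\ep(t)+4\nu\int_0^t\!\!\int_{\R^2}|D(\wu)|^2\le E_\ep(0).
\end{equation}
For existence and uniqueness we refer to \cite[Theorem 1]{HI} and the works quoted there. Our argument applies to any weak solution.

The limit $\ep\to0$ was studied for a fixed obstacle by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN}, and for a moving disk with small data by Lacave and Takahashi \cite{LT}. The paper \cite{HI} allows any shape and large data, provided that the body is heavy. Three-dimensional counterparts are in \cite{HI3,HS}, and Bravin and Ne\v{c}asov\'a \cite{BN} used the cut-off of \cite{HI} to study the velocity of the body.

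Feireisl, Roy and Zarnescu \cite{FRZ} treated many bodies of bounded density whose area is bounded below by a power of their diameter. Their test functions are constant on each body and are built with the Bogovski\u{\i} operator; for unbounded densities they refer to \cite{HI,HI3}. With Bravin \cite{BFRZ}, they recently considered clouds of balls of moderately growing density. These two works use the momentum balance of the bodies, which is not available in Theorem \ref{general} below.

The result to be proved is \cite[Theorem 3]{HI}. We denote by $B(a,r)$ the open disk of center $a$ and radius $r$.

\begin{theorem}\label{body}
Let $(u_\ep,\he,\theta_\ep)$ be weak solutions such that
\begin{itemize}
\item $\Omega_\ep(0)\subset B(0,\ep)$ and $m_\ep/\ep^2\to\infty$ as $\ep\to0$;
\item $E_\ep(0)$ is bounded independently of $\ep$;
\item $\wu(0)\rightharpoonup u_0$ weakly in $L^2(\R^2)$.
\end{itemize}
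Then $\wu$ converges weak$\ast$ in $X$ to the solution of the Navier--Stokes equations in $\R^2$ with initial data $u_0$.
\end{theorem}

As in \cite{HI}, it follows from a statement in which the body is replaced by a moving disk, inside which no equation is imposed. Given a locally Lipschitz path $\he:\R_+\to\R^2$ and a divergence free field $\ve\in X$, set
\[
Q_\ep=\{(t,x)\ ;\ t\ge0,\ |x-\he(t)|>\ep\},\qquad \Ge=\nu\nabla\ve-\ve\otimes\ve .
\]
We say that $\ve$ \emph{solves the Navier--Stokes equations in $Q_\ep$}, with divergence free initial data $\ve(0)\in L^2(\R^2)$, if
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^2}\bigl(\Ge:\nabla\Phi-\ve\cdot\partial_t\Phi\bigr)=\int_{\R^2}\ve(0)\cdot\Phi(0)
\end{equation}
for every smooth divergence free $\Phi$ with compact support in $Q_\ep$. Such a $\Phi$ need not vanish at $t=0$.

\begin{theorem}\label{general}
Suppose that
\begin{itemize}
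\item $\ve$ is bounded in $X$ and solves the Navier--Stokes equations in $Q_\ep$;
\item $\ve(0)\rightharpoonup v_0$ weakly in $L^2(\R^2)$;
\item $\ep\he'\to0$ in $L^2\loc(\R_+)$.
\end{itemize}
Then $\ve$ converges weak$\ast$ in $X$, and strongly in $L^2\loc(\R_+\times\R^2)$, to the solution of the Navier--Stokes equations in $\R^2$ with initial data $v_0$.
\end{theorem}

This contains \cite[Theorem 4]{HI}. There, $\ep\he'\to0$ in $L^\infty\loc(\R_+)$, the equations hold with a pressure for $t>0$, and $\ve$ is weakly continuous in time outside the disk. The equations give \eqref{weak} when $\Phi$ vanishes near $t=0$. For general $\Phi$, multiply by a function of $t$ that increases from $0$ to $1$ on $[\delta,2\delta]$ and let $\delta\to0$. Weak continuity then produces the right-hand side of \eqref{weak}.

Theorem \ref{body} is the case $\ve=\wu$. Indeed, $\rho_\ep\ge m_\ep/(\pi\ep^2)\ge1$ for small $\ep$, and $2\int D(w):D(z)=\int\nabla w:\nabla z$ for divergence free $w,z\in H^1(\R^2)$. Hence \eqref{energy} bounds $\wu$ in $X$. The body stays in $B(\he(t),\ep)$, so \eqref{fsi} implies \eqref{weak}. Finally, $\ep^2|\he'|^2\le E_\ep(0)\,\ep^2/m_\ep\to0$.

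Let us explain the idea of the proof of Theorem \ref{general}. A test function must be truncated near the disk before it is inserted in \eqref{weak}. In two dimensions, truncation with an ordinary bump function leaves an error that is bounded in $H^1$ but not small. For this reason \cite{HI} constructs a smoothed logarithmic cut-off, with an auxiliary scale adapted to $\he'$, and proves that the truncated test functions converge in $H^1$. Compactness is then obtained from Ascoli's theorem for an auxiliary functional in negative Sobolev spaces, and a second computation identifies the limit.

Our observation is that the test functions need not converge. The amount by which $\ve$ fails to solve the equations in $\R^2$ does not depend on the radius $r$ of the truncation. On the other hand, the one error term that is not small involves $\Ge$ only on the annulus $r<|x-\he|<2r$. Among $N$ disjoint annuli, one carries at most a fraction $1/N$ of $\iint|\Ge|^2$, and we truncate there. This gives a single estimate, Lemma \ref{key}, from which the strong convergence and the limit equation both follow.

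The ingredients have known sources. From \cite{HI}, and from \cite{ILN} for a fixed obstacle, we take the truncation of a stream function normalized to vanish at the center of the disk. Estimating the time derivative against $\curl\ve$ is also taken from \cite{HI}. The selection of a good annulus is De Giorgi's slicing device, which Ansini and Braides \cite{AB} applied to variational problems in perforated domains. The use of small squares in Lemma \ref{strong} is the classical argument of Friedrichs and Hopf \cite{Hopf}. Apart from textbook facts about Sobolev spaces, the only result used without proof is the well-posedness of the Navier--Stokes equations in $\R^2$.

Section \ref{prelim} fixes notation and Section \ref{cutoff} describes the truncation. The main estimate and the strong convergence occupy Section \ref{temporal}, and Section \ref{limit} concludes.

\section{Notation and preliminary results}\label{prelim}

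Function spaces are on $\R^2$ unless indicated, and $(\cdot,\cdot)$ is the scalar product of $L^2$ for scalars, vectors or matrices. The smooth, compactly supported, divergence free fields form the space $\Cs$. It is dense in the space $L^2_\sigma$ of divergence free fields in $L^2$. We put $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl w=\partial_1w_2-\partial_2w_1$, so that $(w,\nabla^\perp f)=-(\curl w,f)$.

We recall the well-posedness theorem (see \cite{LP} and \cite[Chapter 1, \S6]{Lions}). For $v_0\in L^2_\sigma$ and $T>0$ there is exactly one $v\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$ such that, for each $\varphi\in\Cs$ and almost every $t\in(0,T)$,
\begin{equation}\label{ns}
(v(t)-v_0,\varphi)+\int_0^t(\nu\nabla v-v\otimes v,\nabla\varphi)=0 .
\end{equation}
It is the restriction of a global solution belonging to $X$.

From now on we assume the hypotheses of Theorem \ref{general}, fix $T>0$, and let $\ep$ run through a sequence tending to $0$. Weakly convergent sequences are bounded, and Ladyzhenskaya's inequality gives $\|\ve\|_{L^4}^2\le C\|\ve\|_{L^2}\|\nabla\ve\|_{L^2}$. So there is a constant $K$, independent of $\ep$, with
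\begin{equation}\label{bounds}
\|\ve(0)\|_{L^2}+\|\ve\|_{L^\infty(0,T;L^2)}+\|\nabla\ve\|_{L^2(0,T;L^2)}+\|\Ge\|_{L^2(0,T;L^2)}\le K.
\end{equation}

We shall use \eqref{weak} in its usual integrated form.

\begin{lemma}\label{integrated}
Let $\Phi$ be a Lipschitz divergence free field on $[0,T]\times\R^2$ whose support is a compact subset of $Q_\ep$. Then, for almost every $t\in(0,T)$,
\[
(\ve(t),\Phi(t))-(\ve(0),\Phi(0))+\int_0^t(\Ge,\nabla\Phi)=\int_0^t(\ve,\partial_t\Phi).
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty([0,T))$. Extend $\zeta(t)\Phi$ evenly in time and mollify it. The mollified fields are admissible in \eqref{weak} and converge uniformly and in $H^1$, so \eqref{weak} holds for $\zeta\Phi$. As $\zeta$ is arbitrary, $(\ve,\Phi)$ is almost everywhere equal to the primitive of $(\ve,\partial_t\Phi)-(\Ge,\nabla\Phi)$ with initial value $(\ve(0),\Phi(0))$.
\end{proof}

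\section{Cut-off near the body}\label{cutoff}

Fix $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Let $\varphi\in\Cs$ and write $\varphi=\nabla^\perp\psi$ with $\psi$ smooth. Note that $\nabla\psi$ and $\nabla^2\psi$ are bounded. Constants $C$ may depend on $\chi$, $\varphi$, $T$ and $K$, but on nothing else. For $r>\ep$ we define
\[
g(t,x)=\chi\Bigl(\frac{x-\he(t)}r\Bigr)\bigl(\psi(x)-\psi(\he(t))\bigr)
\]
and the moving annulus
\[
A_r=\{(t,x)\ ;\ 0<t<T,\ r<|x-\he(t)|<2r\}.
\]

\begin{lemma}\label{cut}
The field $\Phi=\varphi-\nabla^\perp g$ satisfies the hypotheses of Lemma \ref{integrated}. The function $g(t,\cdot)$ is supported in $B(\he(t),2r)$, and
\[
|\nabla g|\le C,\qquad|\partial_tg|\le C|\he'(t)|,\qquad|\nabla^2g|\le C+\frac Cr\,\mathbf 1_{A_r},
\]
the first bound for all $t\in[0,T]$ and the others for almost all $t\in(0,T)$.
\end{lemma}

\begin{proof}
The field $\Phi$ is divergence free, Lipschitz and compactly supported in $[0,T]\times\R^2$. It vanishes on $B(\he(t),r)$, where $\psi-g$ is constant in $x$. With $\chi$ and its derivatives evaluated at $(x-\he)/r$, we have
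\begin{align*}
\nabla g&=\chi\nabla\psi+\frac{\psi-\psi(\he)}r\nabla\chi,\\
\partial_tg&=-\he'\cdot\Bigl(\chi\nabla\psi(\he)+\frac{\psi-\psi(\he)}r\nabla\chi\Bigr),\\
\nabla^2g&=\chi\nabla^2\psi+\frac1r\Bigl(\nabla\chi\otimes\nabla\psi+\nabla\psi\otimes\nabla\chi+\frac{\psi-\psi(\he)}r\nabla^2\chi\Bigr).
\end{align*}
The bounds follow, since $|\psi-\psi(\he)|\le Cr$ on $B(\he,2r)$ and the derivatives of $\chi$ vanish outside the annulus.
\end{proof}

\section{Temporal estimate and strong convergence}\label{temporal}

The next lemma says that $\ve$ satisfies \eqref{ns} up to an error that tends to $0$ uniformly in time.

\begin{lemma}\label{key}
For every $\varphi\in\Cs$, the function
\[
R_\ep(t)=(\ve(t)-\ve(0),\varphi)+\int_0^t(\Ge,\nabla\varphi)
\]
tends to $0$ in $L^\infty(0,T)$.
\end{lemma}

\begin{proof}
Let $r>\ep$. Lemma \ref{integrated} with $\Phi=\varphi-\nabla^\perp g$ gives, for almost every $t$,
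\begin{multline*}
R_\ep(t)=(\ve(t),\nabla^\perp g(t))-(\ve(0),\nabla^\perp g(0))\\
+\int_0^t(\curl\ve,\partial_tg)+\int_0^t(\Ge,\nabla\nabla^\perp g).
\end{multline*}
At each time $g$ is supported in a disk of area $4\pi r^2$, and $A_r$ has measure $3\pi r^2T$. By Lemma \ref{cut}, \eqref{bounds} and the Cauchy--Schwarz inequality, the first two terms are bounded by $Cr$, the third by $Cr\|\he'\|_{L^2(0,T)}$, and the fourth by $Cr+C\|\Ge\|_{L^2(A_r)}$. Thus
\begin{equation}\label{everyr}
\|R_\ep\|_{L^\infty(0,T)}\le Cr\bigl(1+\|\he'\|_{L^2(0,T)}\bigr)+C\|\Ge\|_{L^2(A_r)}\quad\text{for all }r>\ep.
\end{equation}

Fix an integer $N\ge1$. The sets $A_r$ with $r=2\ep,4\ep,\dots,2^N\ep$ are disjoint, so by \eqref{bounds} one of them satisfies $\|\Ge\|^2_{L^2(A_r)}\le K^2/N$. With this radius, \eqref{everyr} yields
\[
\|R_\ep\|_{L^\infty(0,T)}\le C2^N\bigl(\ep+\|\ep\he'\|_{L^2(0,T)}\bigr)+\frac C{\sqrt N}.
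\]
Let $\ep\to0$ and then $N\to\infty$.
\end{proof}

By \eqref{bounds}, we may pass to a subsequence along which $\ve\rightharpoonup v$ weak$\ast$ in $L^\infty(0,T;L^2_\sigma)$ and weakly in $L^2(0,T;H^1)$, while $\Ge\rightharpoonup G$ weakly in $L^2(0,T;L^2)$.

\begin{lemma}\label{strong}
For each $\varphi\in\Cs$ and almost every $t\in(0,T)$,
\begin{equation}\label{limiteq}
(v(t)-v_0,\varphi)+\int_0^t(G,\nabla\varphi)=0.
\end{equation}
Moreover, $\ve\to v$ strongly in $L^2((0,T)\times B)$ for every disk $B$.
\end{lemma}

\begin{proof}
The integrals $\int_0^t(\Ge,\nabla\varphi)$ are uniformly bounded and converge for each $t$. By Lemma \ref{key} and dominated convergence, $(\ve,\varphi)$ therefore converges strongly in $L^2(0,T)$ to $(v_0,\varphi)-\int_0^t(G,\nabla\varphi)$. Its weak limit is $(v,\varphi)$. This proves \eqref{limiteq}, and shows that $w_\ep=\ve-v$ satisfies
\begin{equation}\label{moments}
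(w_\ep,\varphi)\to0\quad\text{in }L^2(0,T).
\end{equation}
Since $w_\ep$ is bounded in $L^2(0,T;L^2_\sigma)$, \eqref{moments} extends by density to $\varphi\in L^2_\sigma$. It then extends to all $\varphi\in L^2$, because the component of $\varphi$ orthogonal to $L^2_\sigma$ contributes nothing. In particular, $\int_Sw_\ep\to0$ in $L^2(0,T)$ for every square $S$.

Cover $B$ by finitely many non-overlapping squares $S$ of side $\delta$. Poincar\'e's inequality on each square gives
\[
\int_0^T\!\!\int_B|w_\ep|^2\le\frac1{\delta^2}\sum_S\int_0^T\Bigl|\int_Sw_\ep\Bigr|^2+\delta^2\int_0^T\!\!\int_{\R^2}|\nabla w_\ep|^2.
\]
The sum tends to $0$ with $\ep$, and the last term is at most $4K^2\delta^2$. Since $\delta$ is arbitrary, the strong convergence follows.
\end{proof}

\section{Passing to the limit}\label{limit}

By Lemma \ref{strong}, $\ve\otimes\ve\to v\otimes v$ in $L^1((0,T)\times B)$ for every disk $B$. Hence $G=\nu\nabla v-v\otimes v$, and \eqref{limiteq} is exactly \eqref{ns}. So $v$ is the solution of the Navier--Stokes equations with initial data $v_0$.

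This limit does not depend on the sequence or on the subsequence. The whole family therefore converges on $(0,T)$, for every $T$. Finally, $\ve$ is bounded in $L^\infty(\R_+;L^2)$ and functions with compact support in time are dense in $L^1(\R_+;L^2)$, so the weak$\ast$ convergence holds on all of $\R_+$. Theorem \ref{general} is proved, and with it Theorem \ref{body}.\qed

\begin{remark}
Because Theorem \ref{general} asks only for an $L^2$ bound on $\he'$, it gives a little more than Theorem \ref{body}: for a connected body of any shape, the hypothesis $m_\ep/\ep^2\to\infty$ can be replaced by $\inf_\ep\rho_\ep>0$. The idea of controlling $\he'$ by the dissipation comes from \cite{FRZ}; the slicing below avoids their condition on the area.

The energy inequality still bounds $\wu$ in $X$. Let $d_\ep\le2\ep$ be the diameter of the body, so that $|x-\he|\le d_\ep$ on it. Fix a time at which $\wu\in H^1$. Choose axes centered at $\he$ such that the body projects onto an interval $I$ of length $d_\ep$ of the $x_1$-axis. The function $M(x_1)=\sup_{x_2}|\wu(x_1,x_2)|$ satisfies $\int M^2\le\|\wu\|_{H^1}^2$ by the one-dimensional Sobolev inequality. Every vertical line over $I$ meets the body, where $\wu=\he'+\theta_\ep'x^\perp$. So, almost everywhere on $I$,
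\[
|h_{\ep,2}'+\theta_\ep'x_1|\le M(x_1),\qquad|\he'|\le M(x_1)+d_\ep|\theta_\ep'|.
\]
Square these inequalities and integrate over $I$. The first gives $d_\ep^3|\theta_\ep'|^2\le12\|\wu\|_{H^1}^2$, and the second then gives $d_\ep|\he'|^2\le26\|\wu\|_{H^1}^2$. Thus $d_\ep\|\he'\|_{L^2(0,T)}=O(\sqrt{d_\ep})$, and Theorem \ref{general} applies with disks of radius $d_\ep$ in place of $\ep$.
\end{remark}

\end{document}
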